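\documentclass[12pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsfonts,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{ex}[theorem]{Example}

\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\GED}{gEDdeg}
\DeclareMathOperator{\UED}{uEDdeg}
\DeclareMathOperator{\DED}{EDdefect}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\re}{Re}

\title[ED defect by counting critical points]{Defect of Euclidean distance degree by counting critical points}
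\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The generic Euclidean distance degree of a complex projective variety is at least its unit Euclidean distance degree. For a smooth variety, Maxim, Rodriguez and Wang expressed the difference through Milnor fibers and complex links of the intersection with the isotropic quadric. We give a direct proof of their formula. We let generic weights degenerate to unit weights and follow the critical points on the affine cone. The multiplicity of each limit point is found by counting critical points on a small ball in two ways. The proof uses no Euler characteristic formula for ED degrees, no Euler obstruction, and no vanishing cycle functor.
\end{abstract}

\maketitle

\section{Introduction}

The Euclidean distance (ED) degree, introduced in \cite{DHOST}, counts the complex critical points of a nearest point problem. The count depends on the weights used to measure distance, and it can drop when all the weights are equal.

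\begin{definition}
Let $X\subset\pp^n$ be an irreducible closed subvariety, and let $\bfw\in(\cc^*)^{n+1}$. For general $\bfu\in\cc^{n+1}$, consider the critical points of
\[
d_{\bfu,\bfw}(x)=\sum_{i=0}^n w_i(x_i-u_i)^2
\]
on the smooth locus of the affine cone over $X$. Their number is the \emph{generic ED degree} $\GED(X)$ if $\bfw$ is general, and the \emph{unit ED degree} $\UED(X)$ if $\bfw=\mathbf 1=(1,\dots,1)$. The \emph{defect} of $X$ is
\[
\DED(X)=\GED(X)-\UED(X).
\]
\end{definition}

Aluffi and Harris \cite{AH} computed the defect as an excess intersection, in terms of Segre classes. For smooth $X$, Maxim, Rodriguez and Wang \cite{MRW} found a topological formula. The purpose of this note is to give a simpler proof of that formula, whose statement needs the following notation.

\begin{notation}\label{not}
Put $q=x_0^2+\dots+x_n^2$ and $Q=\{q=0\}\subset\pp^n$. Let $X\subset \pp^n$ be smooth, irreducible and not contained in $Q$, and let $Z$ be the singular locus of the scheme $X\cap Q$. As in \cite[Section 2]{MRW}, fix a Whitney stratification of $X\cap Q$, with connected algebraic strata, in which $Z$ is a union of strata. Let $\mathscr X_0$ be the set of strata in $Z$, and write $V<S$ if $V\subset \bar S\setminus S$. For $V\in\mathscr X_0$, let $F_V$ be the Milnor fiber of the hypersurface $X\cap Q\subset X$ at a point of $V$, and set
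\begin{equation}\label{alpha}
\mu_V=\chi(F_V)-1,\qquad \alpha_V=\mu_V-\sum_{S\in\mathscr X_0,\ S>V}\chi_c(L_{V,S})\,\mu_S .
\end{equation}
Here $L_{V,S}$ is the complex link of the pair $(V,S)$, that is, the part of the complex link of $V$ that lies in $S$.\footnote{We form complex links with closed balls. Open balls give the same numbers $\chi_c(L_{V,S})$, because a compact Whitney stratified set with only odd-dimensional strata has Euler characteristic zero \cite{Su}.}
\end{notation}

\begin{theorem}[{\cite[Theorem 1.5]{MRW}}]\label{main}
Under Notation \ref{not},
\[
\DED(X)=\sum_{V\in\mathscr X_0}(-1)^{\codim_{X\cap Q}V}\,\alpha_V\cdot\GED(\bar V).
\]
\end{theorem}

We show that this identity is a partition of a finite set. Write $\hat Y\subset\cc^{n+1}\setminus\{0\}$ for the punctured cone over a subset $Y\subset\pp^n$. Up to a constant, $q+t\,d_{\bfu,\bfw}$ is a squared distance function with weight $\mathbf 1+t\bfw$, and we follow its critical points as $t\to0$ (see Section \ref{sec:proof} for the proof).

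\begin{theorem}[\textnormal{Limit points}]\label{limits}
Under Notation \ref{not}, let $\bfw$ and $\bfu$ be general. For small $t>0$, the function $q+t\,d_{\bfu,\bfw}$ has $\GED(X)$ critical points on $\hat X$. As $t\to0$, they are divided as follows.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Exactly $\UED(X)$ of them tend to the origin.
\item The others tend to critical points of $d_{\bfu,\bfw}$ on the cones $\hat V$, $V\in\mathscr X_0$. There are $\GED(\bar V)$ such points on $\hat V$, and each is the limit of exactly $(-1)^{\codim_{X\cap Q}V}\alpha_V$ of them.
\end{enumerate}
\end{theorem}

Theorem \ref{main} follows by adding up. One also sees that every summand in it is nonnegative.

The proof in \cite{MRW} combines four results:
\begin{itemize}
\item the expression of the ED degrees of $X$ and of the possibly singular varieties $\bar V$ as Euler characteristics weighted by the local Euler obstruction \cite{MRWp};
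\item a vanishing cycle formula for a pencil, including the fact that its base locus does not contribute;
\item base change for vanishing cycles;
\item Kashiwara's formula for the inverse of the matrix of Euler obstructions.
\end{itemize}
The recent extension to singular $X$ in \cite{MRWs} takes the same route. We treat the smooth case, and we use none of these four results. The ED degrees enter only through their definition. The topological input consists of Milnor's fibration, the main theorem of stratified Morse theory, and Thom's condition $a_f$. The last of these is also what makes $F_V$ independent of the point of $V$, and so it already underlies the statement.

\begin{remark}[Related work]
The pencil of weights is the one used in \cite{MRW}. Limits of critical points of $f+tg$, with $g$ linear, were studied by Massey (see \cite{Mas}) and, for ED problems with special data points, in \cite{MRWm,MT}. In particular, for linear $g$ the local multiplicity in Theorem \ref{limits}(ii) follows from the main theorem of \cite{MRWm} and \cite[Theorem 1.1]{MT}, whose proofs use characteristic cycles. Our Proposition \ref{local} belongs to the family of index formulas of Kashiwara, Dubson, Ginsburg, L\^e and Sabbah (see \cite{Sch}), and we claim no novelty for its statement. Comparing Poincar\'e--Hopf indices with Milnor fibers goes back to \cite{Mil68}; see \cite{EG} for a stratified version. To our knowledge, the new points are the inductive proof of Proposition \ref{local} and the degeneration on the cone, in which no critical point escapes to infinity and the vertex absorbs exactly the unit ED degree.
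\end{remark}

\section{Computation of ED defect via Morse theory}\label{sec:proof}

We first solve a local problem. Let $M$ be a connected complex manifold of dimension $m$, and let $f\colon M\to\cc$ be a nonconstant holomorphic function whose critical locus $\Sigma$ lies in $f^{-1}(0)$. Put $\varphi=\re f$. Fix a complex analytic Whitney stratification of $f^{-1}(0)$, with connected strata, in which $\Sigma$ is a union of strata. From now on, \emph{stratum} means a stratum in $\Sigma$. Define $\mu_V$ and $\alpha_V$ by \eqref{alpha}, using the Milnor fibers of $f$.

Let $h$ be a smooth real function. A point $p$ of a stratum $V$ is a \emph{stratified critical point} of $h$ if $dh(p)$ vanishes on $T_pV$. By Whitney's condition (a), these points form a closed set. Such a point is a \emph{Morse point of index $\lambda$} if it is a nondegenerate critical point of $h|_V$ of index $\lambda$, and $dh(p)$ does not vanish on any limit at $p$ of tangent spaces to a stratum $S>V$. Morse points are isolated among stratified critical points. We call $h$ \emph{Morse} if all its stratified critical points are Morse points. Morse functions are dense \cite[Part I, 2.2]{GM}.

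Given $p\in V$, choose holomorphic coordinates centered at $p$ in which $V$ is linear. By a \emph{small ball} at $p$ we mean a ball $B=\{|x|\le\eps\}$ with the following properties, all of which hold for $\eps$ small enough:
\begin{itemize}
\item $B$ meets only strata $S\ge V$;
\item $\partial B$ is transversal to the strata and to the real hypersurface $\{\varphi=0\}\setminus\Sigma$;
\item $B$ is homeomorphic to the cone over $\partial B$, compatibly with the strata and with the sign of $\varphi$;
\item $f/|f|\colon\partial B\setminus f^{-1}(0)\to S^1$ is a fibration with fiber $F_V$ \cite[Theorem 4.8]{Mil68}.
\end{itemize}
A Morse function on $B$ is \emph{adapted} if it equals $|x|^2$ near $\partial B$ and is less than $\eps^2$ in the interior. We use three standard facts.

\begin{enumerate}[label=(\Alph*),leftmargin=*]
\item\label{thom} \emph{Thom's condition} \cite{Par,BMM}. If $x_i\notin\Sigma$, $x_i\to p\in V$ and $\ker df(x_i)\to T$, then $T\supset T_pV$.

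\item\label{morse} \emph{Morse theory on a ball.} Let $G$ be a smooth function on $B$, and let $a<b$ be regular values of $G$ and of $G|_{\partial B}$. Suppose that $\nabla G$ points strictly outward at every critical point of $G|_{\partial B}$ with value in $[a,b]$. Then $\chi(\{G\le b\})-\chi(\{G\le a\})$ is the total Poincar\'e--Hopf index of $\nabla G$ on $\{a<G<b\}$. (Perturb $G$ in the interior to make its critical points nondegenerate. The boundary contributes no cells.)

\item\label{smt} \emph{Stratified Morse theory} \cite[Part I, 3.7; Part II, 2.4 and 3.2]{GM}. Let $Y$ be a closed union of strata and let $h$ be adapted. Then $\chi(Y\cap B)$ is the sum, over the Morse points of $h$ in $Y$, of $(-1)^\lambda(1-\chi(L))$. Here $\lambda$ is the index of the point and $L$ is the complex link in $Y$ of its stratum.
\end{enumerate}

\begin{lemma}\label{lim}
Suppose that $x_i\to p$ in $M$, $c_i\to+\infty$ and $c_i\,df(x_i)\to\xi\in T_p^*M$. Then $p$ lies on a stratum $V$, and $\xi$ vanishes on $T_pV$.
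\end{lemma}

\begin{proof}
Clearly $df(p)=0$. If $\xi\ne0$, then $\ker df(x_i)\to\ker\xi$, and \ref{thom} applies.
\end{proof}

A complex linear form is determined by its real part. So the lemma shows that, as $t\to0^+$, the critical points of $\varphi+th$ can accumulate only at stratified critical points of $h$. Let $p$ be a Morse point of $h$, and take a closed ball around $p$ containing no other stratified critical point. For all small $t>0$, the gradient of $\varphi+th$ has no zero on the boundary of this ball. We denote its total index in the ball by $I(h,p)$. This integer depends only on the germ of $dh$ at $p$.

The next lemma counts the Morse points of an adapted function in two ways.

\begin{lemma}\label{sum}
Let $B$ be a small ball at $p\in V$, and let $h$ be adapted. Let $p_j\in V_j$ be the Morse points of $h$, and $\lambda_j$ their indices. Then
\[
\sum_j I(h,p_j)=-\mu_V\qquad\text{and}\qquad\sum_j(-1)^{\lambda_j}\alpha_{V_j}=\mu_V .
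\]
\end{lemma}

\begin{proof}
The analytic function $\varphi|_{\partial B}$ has finitely many critical values. Take $\eta>0$ small, so that it has no nonzero one in $[-2\eta,2\eta]$. The set $B\cap\{\varphi\le\eta\}$ deformation retracts to the cone $B\cap\{\varphi\le0\}$, so it is contractible. Moreover,
\[
B\cap\{\varphi\le-\eta\}\ \simeq\ B\cap\{\varphi<0\}\ \simeq\ \partial B\cap\{\varphi<0\}\ \simeq\ F_V,
\]
because the third set is the preimage of an open half circle under Milnor's fibration.

Let $G=\varphi+th$ with $t>0$ small. Since $\pm\eta$ are regular values of $\varphi$ and of $\varphi|_{\partial B}$, the same holds for $G$, and the corresponding sublevel sets of $G$ and $\varphi$ are homeomorphic. On $\partial B$ we have $G=\varphi+t\eps^2$. A critical point of $G|_{\partial B}$ with $|G|\le\eta$ is therefore a critical point of $\varphi|_{\partial B}$ with $\varphi=0$. By transversality it lies in $\Sigma$, where $\nabla G=t\nabla|x|^2$ points outward. Finally, all zeros of $\nabla G$ are close to the points $p_j$, where $|G|<\eta$. Now \ref{morse} gives $\sum_jI(h,p_j)=1-\chi(F_V)$, which is the first identity.

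By \eqref{alpha}, the second identity is linear in the vector $(\mu_S)_{S\ge V}$. We prove it for arbitrary vectors. By triangularity, it is enough to treat the indicator vector of the closure $Y$ of a stratum, with $V\subset Y$. The right side is then $1$. The number $\alpha_{V_j}$ becomes $0$ if $V_j\not\subset Y$. Otherwise it becomes $1-\chi(L)$, where $L$ is the complex link of $V_j$ in $Y$. By \ref{smt} the left side is $\chi(Y\cap B)$, and this is $1$ because $Y\cap B$ is a cone.
\end{proof}

These two sums determine the individual terms.

\begin{proposition}\label{local}
If $p\in V$ is a Morse point of $h$ of index $\lambda$, then
\[
I(h,p)=-(-1)^\lambda\alpha_V .
\]
\end{proposition}

\begin{proof}
We use descending induction on $\dim V$ and, for fixed $V$, ascending induction on $\lambda$. Let $B$ be a small ball at $p$. Suppose that we can find an adapted function $\tilde h$ such that
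\begin{equation}\label{ext}
\begin{gathered}
\tilde h-h\text{ is constant near }p,\text{ and}\\
\text{all other Morse points of }\tilde h\text{ on }V\text{ have index less than }\lambda.
\end{gathered}
\end{equation}
Adding the two identities of Lemma \ref{sum} for $\tilde h$ gives
\[
\sum_j\big(I(\tilde h,p_j)+(-1)^{\lambda_j}\alpha_{V_j}\big)=0 .
\]
Each $p_j\ne p$ either lies on a stratum of larger dimension, or lies on $V$ and has smaller index. Its term vanishes by induction. Hence the term of $p$ vanishes too, as required.

It remains to construct $\tilde h$. Start with the function $|x|^2$ on the disc $D=V\cap B$. If $\lambda>0$, create a cancelling pair of critical points of indices $\lambda-1$ and $\lambda$ by a $C^0$-small change in the interior \cite[Lemma 8.2]{Mil65}. In either case there is now one critical point of index $\lambda$, and any others have smaller index. By the Morse lemma, a germ of diffeomorphism taking $p$ to this point pulls our function back to $h|_V+c$, for a constant $c$. Composing with a reflection in Morse coordinates if necessary, we may assume that the germ preserves orientation. It then extends to a diffeomorphism of $D$ which is the identity near $\partial D$ \cite[Chapter 8, Theorem 3.1]{Hir}. Let $k\colon D\to\mathbb R$ be the pullback of our function by this diffeomorphism.

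By a partition of unity, extend $k$ to a function on $B$ which equals $h+c$ near $p$, equals $|x|^2$ near $\partial B$, and is less than $\eps^2$ in the interior. Its stratified critical points other than $p$ form a compact set away from $p$ and $\partial B$. A $C^2$-small perturbation supported near this set makes the function Morse, and it changes neither the number nor the indices of the critical points on $D$. The result is adapted and satisfies \eqref{ext}.
\end{proof}

We now return to Notation \ref{not}, and apply the above to
\[
M=\hat X,\qquad f=q|_M,\qquad m=\dim X+1 .
\]
Locally, $M$ is the product of $X$ with $\cc^*$, and $f$ is a unit times a local equation of $X\cap Q$. By Euler's identity, $f$ vanishes at its critical points. Hence $\Sigma=\hat Z$, and its strata are the cones $\hat V$ with $V\in\mathscr X_0$. Multiplying by a unit does not change a Milnor fiber, so $\mu_{\hat V}=\mu_V$. Normal slices are unchanged, so $\alpha_{\hat V}=\alpha_V$.

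Write $q_\bfw=\sum w_ix_i^2$ and $\ell=2\sum w_iu_ix_i$. Then $g=q_\bfw-\ell$ differs from $d_{\bfu,\bfw}$ by a constant, and choosing $\bfu$ general means choosing the linear form $\ell$ general.

\begin{lemma}\label{gen}
For general $\bfw$ and $\ell$, the following hold.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item\label{ga} The function $q_\bfw$ has no critical point on any stratum $\hat V$, and $\ell$ has none on any $\hat V$ or on $M$.
\item\label{gb} The function $q-\ell$ has $\UED(X)$ critical points on $M$, all nondegenerate.
\item\label{gc} The function $g$ has $\GED(\bar V)$ critical points on $\hat V$. Each is a Morse point of $\re g$, of index $\dim_\cc\hat V$.
\item\label{gd} For all but finitely many $t$, the function $f+tg$ has $\GED(X)$ critical points on $M$, all nondegenerate.
\end{enumerate}
\end{lemma}

\begin{proof}
By Euler's identity, a critical point as in \ref{ga} gives a point where $\{q_\bfw=0\}$ or $\{\ell=0\}$ meets $V$ or $X$ non-transversally. Bertini's theorem excludes this, since both linear systems are base point free.

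For the rest we use the correspondence of \cite{DHOST}. Let $W$ be $M$ or a stratum. Its conormal bundle
\[
N_W=\{(x,\xi)\in W\times(\cc^{n+1})^\vee:\ \xi|_{T_xW}=0\}
\]
is smooth and irreducible of dimension $n+1$. Fix any $\bfw$, and put $\pi(x,\xi)=dq_\bfw(x)-\xi$. The critical points of $q_\bfw-\ell$ on $W$ form the fiber of $\pi|_{N_W}$ over $\ell$. They are nondegenerate when $\ell$ is a regular value, as a general $\ell$ is. A general $\ell$ also avoids $\pi(\overline{N_W}\setminus N_W)$, which has dimension at most $n$. This means that at no point $p\in\overline W\setminus W$ does $d(q_\bfw-\ell)(p)$ vanish on a limit of tangent spaces to $W$.

In particular, all critical points on the smooth locus of $\overline W$ lie in $W$, so their number is the relevant ED degree. This proves \ref{gb} and the count in \ref{gc}. Taking $W=\hat S$ with $S>V$ gives the condition on limits of tangent spaces in \ref{gc}. The index is as stated because the real part of a nondegenerate quadratic form on $\cc^d$ has index $d$.

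Finally, the pairs $(\bfw,\ell)$ for which $q_\bfw-\ell$ has exactly $\GED(X)$ critical points on $M$, all nondegenerate, form a dense constructible set. It contains a nonempty Zariski open set $\Omega$. If $(\bfw,\ell)\in\Omega$, then $(\bfw+t^{-1}\mathbf 1,\ell)\in\Omega$ for all but finitely many $t$. Since $f+tg=t\,(q_{\bfw+t^{-1}\mathbf 1}-\ell)$, we obtain \ref{gd}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{limits} and \ref{main}]
By Lemma \ref{gen}\ref{gd}, the function $f+tg$ has $\GED(X)$ critical points on $M$ for small $t>0$. We first find their possible limits. Let $t_i\to0^+$, and let $x_i$ be a critical point of $f+t_ig$. Write $x_i=r_ip_i$ with $r_i>0$ and $|p_i|=1$. The tangent space of $M$ is constant along rays, so
\begin{equation}\label{crit}
\frac{r_i}{t_i}\,df(p_i)=\ell-r_i\,dq_\bfw(p_i)\qquad\text{on }T_{p_i}M .
\end{equation}
The unit vectors in $M$ form a compact set. After passing to a subsequence, we have $p_i\to p\in M$, $r_i\to r$ and $r_i/t_i\to\rho$, with $r,\rho\in[0,\infty]$. There are three cases.

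\begin{itemize}
\item $r=\infty$. Dividing \eqref{crit} by $r_i$ gives $t_i^{-1}df(p_i)\to-dq_\bfw(p)$. By Lemma \ref{lim}, $p$ is a critical point of $q_\bfw$ on a stratum. This contradicts Lemma \ref{gen}\ref{ga}.

\item $0<r<\infty$. Then $x_i\to rp\in M$ and $t_i^{-1}df(x_i)\to-dg(rp)$. By Lemma \ref{lim}, $rp$ is a critical point of $g$ on a stratum.

\item $r=0$. Then $(r_i/t_i)\,df(p_i)\to\ell|_{T_pM}$. If $\rho=0$, then $p$ is a critical point of $\ell$ on $M$. If $\rho=\infty$, it is a critical point of $\ell$ on a stratum, by Lemma \ref{lim}. Both contradict Lemma \ref{gen}\ref{ga}. So $x_i/t_i\to\rho p\in M$, and $\rho p$ is a critical point of $q-\ell$.
\end{itemize}
Thus, for small $t$, each critical point $x$ of $f+tg$ is of exactly one of two kinds. Either $x/t$ is close to a critical point of $q-\ell$ on $M$, or $x$ is close to a critical point of $g$ on a stratum.

To count the first kind, note that
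\[
(f+tg)(ty)=t^2\,(q-\ell+tq_\bfw)(y).
\]
By Lemma \ref{gen}\ref{gb} and the implicit function theorem, $q-\ell+tq_\bfw$ has exactly one critical point near each of the $\UED(X)$ critical points of $q-\ell$. This proves (i).

To count the second kind, let $p$ be one of the $\GED(\bar V)$ critical points of $g$ on $\hat V$, and let $N$ be the number of critical points of $f+tg$ near $p$. They are nondegenerate, so each is a zero of index $(-1)^m$ of the gradient of $\varphi+t\re g$. Lemma \ref{gen}\ref{gc} and Proposition \ref{local} give
\[
(-1)^mN=I(\re g,p)=-(-1)^{\dim_\cc\hat V}\alpha_V .
\]
Since $m-1-\dim_\cc\hat V=\codim_{X\cap Q}V$, this proves (ii). Adding the two counts, we get
\[
\GED(X)=\UED(X)+\sum_{V\in\mathscr X_0}(-1)^{\codim_{X\cap Q}V}\,\alpha_V\cdot\GED(\bar V).\qedhere
\]
\end{proof}

\section{Examples}

We describe the limit points in two examples from \cite[Section 3]{MRW}. In both, $X$ is a smooth quadric surface in $\pp^3$ and $\GED(X)=6$.

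\begin{ex}[$2\times2$ determinant]
Let $X=\{x_0x_3=x_1x_2\}$. The set $Z$ consists of four nodes of the curve $X\cap Q$. At each node the Milnor fiber is an annulus, so $\alpha_V=-1$, and the codimension is $1$. The cone over a node is a line, on which $d_{\bfu,\bfw}$ has one critical point. By Theorem \ref{limits}, one of the six critical points tends to each of these four points. The other two tend to the origin, in agreement with the Eckart--Young value $\UED(X)=2$.
\end{ex}

\begin{ex}[Quadric surface with a double line]
Let $X$ be defined by
\[
(x_1-\sqrt{-1}\,x_0)^2+2(x_3-\sqrt{-1}\,x_2)^2+q=0 .
\]
Here $Z$ is a double line of $X\cap Q$, which meets the two reduced components at points $P_1$ and $P_2$. A local equation of $X\cap Q$ in $X$ is $z^2$ along $S=Z\setminus\{P_1,P_2\}$, and $yz^2$ at $P_i$. Hence $\alpha_S=1$ and $\alpha_{P_i}=-1-1=-2$.

The multiplicity $2$ at $P_i$ can be seen directly. For $ab\neq0$, the critical equations of $yz^2+t(ay+bz)$ are $z^2=-ta$ and $2yz=-tb$. They have two solutions, and both tend to $(0,0)$ with $t$. So one of the six critical points tends to the cone over $S$, two tend to the cone over each $P_i$, and the last tends to the origin. This gives $\DED(X)=5$ and $\UED(X)=1$.
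\end{ex}

\end{document}
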